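\documentclass[a4paper,reqno,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.6cm,right=2.6cm,top=2.7cm,bottom=2.7cm]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\R}{\mathbb R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The critical Laplace equation: a maximum principle approach]{Classification and rigidity for the critical Laplace equation \\ on Riemannian manifolds: \\ a maximum principle approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a complete manifold with nonnegative Ricci curvature which carries a positive solution of the critical Laplace equation is the Euclidean space, and that the solution is an Aubin--Talenti bubble. A single argument covers all dimensions $d\geq3$, with no hypothesis on energy or decay. It shows that the $P$-function is constant by means of the Bochner formula, the Laplacian comparison theorem and the maximum principle, and it involves no integral estimate.
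\end{abstract}

\maketitle

\section{Introduction}

This paper concerns positive solutions of the critical Laplace equation
\begin{equation}\label{eq_crit}
-\Delta u=u^{\frac{d+2}{d-2}}\qquad\text{in } M,
\end{equation}
where $(M,g)$ is a complete Riemannian manifold of dimension $d\geq 3$.

The model case is $M=\R^d$. There Caffarelli, Gidas and Spruck \cite{CGS} proved, by moving planes and the Kelvin transform, that the only positive solutions are
\begin{equation}\label{bubble}
u(x)=\left(a+b|x-x_0|^2\right)^{-\frac{d-2}{2}},\qquad a,b>0,\quad d(d-2)ab=1,\quad x_0\in\R^d
\end{equation}
(see also \cite{CL}). A general manifold has no reflections or inversions. Nevertheless, when $\Ric\geq0$ the equation determines both the solution and the manifold.

\begin{theorem}\label{thm_main}
Let $(M,g)$ be a complete, connected, noncompact Riemannian manifold without boundary, of dimension $d\geq3$ and with $\Ric\geq0$. If $u\in C^2(M)$ is a positive solution of \eqref{eq_crit}, then $(M,g)$ is isometric to the Euclidean space $\R^d$ and $u$ has the form \eqref{bubble}.
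\end{theorem}

Results of this type were first obtained by Fogagnolo, Malchiodi and Mazzieri \cite{FMM} for decaying solutions, and by Catino and Monticelli \cite{CM} for $d=3$ or under energy or decay conditions. The main theorem of Ciraolo, Farina and Polvara \cite[Theorem 1.1]{CFP} reaches the conclusion above in each of the following cases, where $r$ is the distance from a fixed point:
\begin{itemize}
\item[(i)] $d=3,4,5$;
\item[(ii)] $d\geq6$ and $u=O(r^{-\alpha})$ for some $\alpha>\frac{(d-6)(d-2)}{4(d-4)}$;
\item[(iii)] $u\in L^{\frac{2d}{d-2}}(M)$.
\end{itemize}
Their proof rests on weighted integral estimates for a $P$-function, and it treats $d=3$, $d=4$, $d=5$, (ii) and (iii) separately. Theorem \ref{thm_main} contains all these cases.

Sun and Wang \cite{SW} extended the integral method to the critical $p$-Laplace equation. For that equation, all additional hypotheses were recently removed by Zhang \cite{Zhang} in $\R^d$ and by He, Sun and Wang \cite{HSW} on manifolds with $\Ric\geq0$. Thus the statement of Theorem \ref{thm_main} is not new: it is the case $p=2$ of \cite[Theorem 1.1]{HSW}. The argument of \cite{HSW} combines a gradient estimate from \cite{SW}, local Sobolev inequalities, Moser iteration, a comparison with radial solutions, a monotonicity formula and a contact argument to obtain a sup--inf inequality. It then concludes with integral estimates.

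Our contribution is a much shorter proof for $p=2$. It uses no integration, no volume comparison, no functional inequality and no blow-up limit, and it does not split into cases. Apart from interior regularity, the only results we quote are the Bochner formula, the Laplacian comparison theorem, the maximum principle and, in the last lines, the classical characterization of $\R^d$ by a function whose Hessian is a constant multiple of the metric. For $M=\R^d$ we obtain a proof of the theorem of \cite{CGS} without moving planes.

\begin{remark}
Several ingredients come from earlier work.
\begin{itemize}
\item[(a)] Up to a factor $2d$, our $P$-function is that of \cite{CFP}. Identity \eqref{eq_P} is the critical case of \cite[Lemma 2.2]{CFP} and goes back to Obata \cite{Obata} and Gidas and Spruck \cite{GS}; we include its short derivation. The maximum principle was applied to functions of this kind in \cite{Wang} on closed manifolds, and in \cite{Zhang} for bounded solutions in $\R^d$.
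\item[(b)] Passing through an estimate of sup--inf type, proved at a radius of contact, is the scheme of \cite{Zhang,HSW}. Proposition \ref{prop_grad} plays that role here. Its proof ends with a standard point-selection argument (compare \cite{PQS}).
\item[(c)] Lemma \ref{lemma_poles} with one pole is the usual lower bound for superharmonic functions (see \cite{FMM,CM}). Adding fundamental solutions to count concentration points is familiar from blow-up analysis.
\end{itemize}
What is new, to our knowledge, is the pair of Lemmas \ref{lemma_sphere} and \ref{lemma_gap}, which replaces all the integral estimates.
\end{remark}

\medskip
\noindent{\bf Strategy of the proof.} Set $v=u^{-2/(d-2)}$ and $P=\Delta v/(2d)$. We must show that $P$ is constant. The function $P$ obeys the maximum principle, and where $P\leq1$ the function
$$
h=u\,(1-P)
$$
is nonnegative and superharmonic. Hence $P(x)$ stays a definite amount below $1$ as soon as $x$ is enclosed by a sphere on which $h\gtrsim R^{2-d}$ and $u\lesssim R^{2-d}$.

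The main observation is that the upper bound for $u$ on a whole sphere follows from the same bound at a single point. Indeed, $P\leq1$ makes $\sqrt v$ Lipschitz. If $u$ had a high peak on each of $N$ concentric spheres, it would then lie above a sum of $N$ fundamental solutions, and so $u\gtrsim NR^{2-d}$ on the whole ball. We use this observation twice, first to prove that $P$ is bounded and then to prove that $P$ equals its supremum.

\medskip
\noindent{\bf Organization of the paper.} Section \ref{sec_P} contains the differential inequalities for $P$ and $h$. Section \ref{sec_est} derives three pointwise estimates from the maximum principle. In Section \ref{sec_proof} we combine them to prove Theorem \ref{thm_main}.

\section{The $P$-function}\label{sec_P}

From now on $(M,g)$ and $u$ are as in Theorem \ref{thm_main}. By elliptic regularity $u$ is smooth. Substituting $u=v^{-\frac{d-2}{2}}$ in \eqref{eq_crit} gives
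\begin{equation}\label{eq_v}
\Delta v=2d\,P,\qquad\text{where}\quad P=\frac{|\nabla v|^2}{4v}+\frac{1}{d(d-2)\,v}>0 .
\end{equation}
For $\Lambda>0$, equation \eqref{eq_v} is preserved by the rescaling
\begin{equation}\label{scaling}
(g,\,v,\,P)\longmapsto(\Lambda^2g,\ \Lambda v,\ P/\Lambda),
\end{equation}
which multiplies distances by $\Lambda$ and keeps the condition $\Ric\geq0$. We set $h=u(1-P)$.

\begin{lemma}\label{lemma_P}
On $M$ we have
\begin{equation}\label{eq_P}
\Delta P+2\,\nabla\log u\cdot\nabla P=\frac{1}{2v}\Big(\big|\nabla^2v-2Pg\big|^2+\Ric(\nabla v,\nabla v)\Big)\geq0 .
\end{equation}
Moreover, at every point where $P\leq1$,
\begin{equation}\label{eq_h}
|\nabla\sqrt v|\leq1,\qquad h\geq0,\qquad\Delta h\leq0 .
\end{equation}
\end{lemma}

\begin{proof}
The functions $4vP$ and $|\nabla v|^2$ differ by a constant, so they have the same Laplacian. By \eqref{eq_v} and the Bochner formula, this reads
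$$
4v\Delta P+8\,\nabla v\cdot\nabla P+8dP^2=2|\nabla^2v|^2+4d\,\nabla v\cdot\nabla P+2\Ric(\nabla v,\nabla v).
$$
Since $|\nabla^2v|^2-4dP^2=|\nabla^2v-2Pg|^2$ and $2\nabla\log u=-(d-2)\nabla v/v$, division by $4v$ gives \eqref{eq_P}. Finally, \eqref{eq_h} follows from $|\nabla\sqrt v|^2\leq P$ and
\[
\Delta h=(1-P)\Delta u-u\,\big(\Delta P+2\,\nabla\log u\cdot\nabla P\big).\qedhere
\]
\end{proof}

\section{Pointwise estimates for solutions to \eqref{eq_v}}\label{sec_est}

We write $r_x$ for the distance from $x$ and $B_R(x)=\{r_x\leq R\}$ for the \emph{closed} ball, which is compact. Since $\Ric\geq0$, the Laplacian comparison theorem gives
\begin{equation}\label{comparison}
\Delta r_x^2\leq2d\quad\text{in } M,\qquad\qquad\Delta r_x^{2-d}\geq0\quad\text{in } M\setminus\{x\},
\end{equation}
in the barrier sense. Recall that a continuous function $f$ satisfies $\Delta f\leq k$ at $y$ in this sense if, for each $\varepsilon>0$, some smooth $\phi$ touches $f$ from above at $y$ and has $\Delta\phi(y)\leq k+\varepsilon$. The reverse inequality is defined through $-f$. In particular, $\Delta f\leq k$ at a local minimum forces $k\geq0$. The strong maximum principle also holds: if $\Delta f\geq0$ in an open set, then $f$ is constant near each local maximum. For these facts see \cite{Calabi} or \cite[Section 7.1]{Petersen}.

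We begin by comparing a superharmonic function with a sum of well separated poles.

\begin{lemma}\label{lemma_poles}
Let $f\geq0$ be smooth and superharmonic on $M$, let $A,\rho>0$, and let $x_1,\dots,x_N$ be points at mutual distances at least $N\rho$. If $f\geq A$ on each $B_\rho(x_i)$, then
$$
f\geq\frac A2\sum_{i=1}^N\min\Big\{1,\Big(\frac{\rho}{r_{x_i}}\Big)^{d-2}\Big\}\qquad\text{on } M.
$$
\end{lemma}

\begin{proof}
Call $w$ the right-hand side. On $B_\rho(x_i)$ the $i$-th summand equals $1$. Each of the other $N-1$ summands, if there are any, is at most $(N-1)^{2-d}\leq(N-1)^{-1}$. So $w\leq A\leq f$ on the union of the balls. Outside this union $w$ is subharmonic by \eqref{comparison}, and $w\to0$ at infinity. By the maximum principle, $w\leq f$ on $M$.
\end{proof}

Fix a point $o\in M$. The case $N=1$ shows that every smooth superharmonic $f\geq0$ on $M$ which is not identically zero satisfies
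\begin{equation}\label{one_pole}
f\geq c_f\,(1+r_o)^{2-d}\qquad\text{for some } c_f>0.
\end{equation}

The next lemma is the key step. It turns a lower bound for $h$ into a lower bound for $1-P$.

\begin{lemma}\label{lemma_sphere}
For every $\theta>0$ there is $c(d,\theta)\in(0,1]$ with the following property. If $P\leq1$ on $B_{2R}(x)$ and $\max_{B_{2R}(x)}v\geq\theta^2R^2$, then
$$
1-P(x)\geq c(d,\theta)\,R^{d-2}\min_{B_R(x)}h .
$$
\end{lemma}

\begin{proof}
Let $N$ be the least integer larger than $2(6/\theta)^{d-2}$, and put $\rho=R/N^2$. We claim that $v>\rho^2$ on at least one of the spheres $\{r_x=iR/N\}$, $i=1,\dots,N$.

Otherwise, each of these spheres contains a point $x_i$ with $v(x_i)\leq\rho^2$, and these points are at mutual distances at least $R/N=N\rho$. Since $B_\rho(x_i)\subset B_{2R}(x)$, the gradient bound in \eqref{eq_h} gives $\sqrt v\leq2\rho$, that is $u\geq(2\rho)^{2-d}$, on $B_\rho(x_i)$. Choose $y\in B_{2R}(x)$ with $v(y)\geq\theta^2R^2$. As $r_{x_i}(y)\leq3R$, Lemma \ref{lemma_poles} applied to $u$ yields
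$$
(\theta R)^{2-d}\geq u(y)\geq\frac N2\,(2\rho)^{2-d}\Big(\frac{\rho}{3R}\Big)^{d-2}=\frac N2\,(6R)^{2-d}.
$$
This contradicts the choice of $N$ and proves the claim.

On the sphere given by the claim we have $u<\rho^{2-d}$, and therefore
$$
1-P=\frac hu\geq\rho^{d-2}\min_{B_R(x)}h .
$$
By \eqref{eq_P} and the maximum principle, $1-P$ satisfies the same lower bound at the center $x$. We can thus take $c(d,\theta)=N^{4-2d}$.
\end{proof}

The last lemma provides a lower bound for $h$ on balls where $v$ is small.

\begin{lemma}\label{lemma_gap}
If $P\leq1$ and $v\leq R^2$ on $B_{2R}(x)$, then $h\geq\frac18R^{2-d}$ on $B_R(x)$.
\end{lemma}

\begin{proof}
Let $y$ be a minimum point on $B_{2R}(x)$ of
$$
F=8R^d\,h+r_x^2-2v .
$$
If $r_x(y)=2R$, then $F(y)\geq4R^2-2R^2=2R^2$. Suppose instead that $r_x(y)<2R$. By \eqref{eq_v}, \eqref{eq_h} and \eqref{comparison} we have $\Delta F\leq2d(1-2P)$ at $y$, so $P(y)\leq\frac12$. Hence $h(y)\geq\frac12u(y)\geq\frac12R^{2-d}$, and again $F(y)\geq4R^2-2R^2=2R^2$.

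Thus $F\geq2R^2$ on $B_{2R}(x)$. On $B_R(x)$ this gives $8R^dh\geq2R^2-r_x^2\geq R^2$.
\end{proof}

\section{Classification and rigidity for the critical Laplace equation}\label{sec_proof}

We first deduce an interior bound for $P$. Since $d(d-2)\,vP\geq1$, it contains the sup--inf inequality $u(x)\min_{B_R(x)}u\leq C(d)R^{2-d}$.

\begin{proposition}\label{prop_grad}
There is $C_d>0$, depending only on $d$, such that for all $x\in M$ and $R>0$
\begin{equation}\label{eq_grad}
P(x)\leq\frac{C_d}{R^2}\max_{B_R(x)}v .
\end{equation}
\end{proposition}

\begin{proof}
Let $\tau=c(d,1)/8\in(0,1)$. We first show that, for all $y\in M$ and $s,\Lambda>0$,
\begin{equation}\label{drop}
P\leq\Lambda\ \text{ and }\ v\leq\Lambda s^2\ \text{ on } B_{2s}(y)\qquad\Longrightarrow\qquad P(y)\leq(1-\tau)\Lambda .
\end{equation}
By \eqref{scaling} we may take $\Lambda=1$. The continuous function $t\mapsto\max_{B_{2t}(y)}v-t^2$ is positive at $t=0$ and nonpositive at $t=s$, so it vanishes at some $t\in(0,s]$. At this radius both Lemma \ref{lemma_sphere} (with $\theta=1$) and Lemma \ref{lemma_gap} apply. Together they give $1-P(y)\geq\tau$, which is \eqref{drop}.

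Now let $y$ maximize $(R-r_x)^2P$ on $B_R(x)$, and set
$$
\delta=R-r_x(y)>0,\qquad s=\frac{\tau\delta}{4},\qquad\Lambda=\Big(1-\frac\tau2\Big)^{-2}P(y).
$$
On $B_{2s}(y)$ we have $R-r_x\geq(1-\frac\tau2)\delta$. So this ball lies in $B_R(x)$, and $P\leq\Lambda$ on it by the choice of $y$. But $P(y)>(1-\tau)\Lambda$, so by \eqref{drop} the function $v$ exceeds $\Lambda s^2$ somewhere in $B_{2s}(y)$. Using the choice of $y$ once more,
\[
\max_{B_R(x)}v>\Lambda s^2\geq\frac{\tau^2}{16}\,\delta^2P(y)\geq\frac{\tau^2}{16}\,R^2P(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
\emph{$P$ is bounded.} Inequality \eqref{one_pole} with $f=u$ says that $v\leq K(1+r_o)^2$ for some $K>0$. Letting $R\to\infty$ in \eqref{eq_grad}, we get $P\leq C_dK$ on $M$.

\smallskip
\emph{$P$ is constant.} By \eqref{scaling} we may assume in this step that $\sup_MP=1$. Then $h$ is nonnegative and superharmonic on all of $M$. Suppose that $h\not\equiv0$, so that $h\geq c_h(1+r_o)^{2-d}$ by \eqref{one_pole}. Given $x\in M$, take $R=1+r_o(x)$. Then $1+r_o\leq2R$ on $B_R(x)$, and $B_R(o)\subset B_{2R}(x)$. From this and \eqref{eq_grad} at the point $o$ we obtain
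$$
\min_{B_R(x)}h\geq c_h(2R)^{2-d},\qquad\max_{B_{2R}(x)}v\geq\theta^2R^2\quad\text{with }\ \theta=\sqrt{P(o)/C_d}.
$$
Lemma \ref{lemma_sphere} now gives
$$
1-P(x)\geq2^{2-d}\,c_h\,c(d,\theta).
$$
The right-hand side is positive and independent of $x$, which contradicts $\sup_MP=1$. Hence $h\equiv0$, and $P$ is constant.

\smallskip
\emph{Rigidity.} Return to the original scale and write $P\equiv b>0$. By \eqref{eq_P} and $\Ric\geq0$,
$$
\nabla^2v=2b\,g\qquad\text{on } M.
$$
A complete connected manifold carrying a smooth function whose Hessian is a positive constant multiple of the metric is isometric to Euclidean space (Tashiro \cite[Theorem 2]{Tashiro}). Thus $M=\R^d$ and $v=a+b|x-x_0|^2$ for some $x_0\in\R^d$, with $a=v(x_0)>0$. Evaluating $P$ at $x_0$ through \eqref{eq_v} gives $d(d-2)ab=1$, so $u=v^{-\frac{d-2}{2}}$ has the form \eqref{bubble}.
\end{proof}

\end{document}
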